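\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ind}{\mathrm{Ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title{On the total Betti numbers of neighbourhood complexes and of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total Betti number of a simplicial complex is the sum of its reduced Betti numbers. Adamaszek studied how large it can be for the neighbourhood complex of a graph on $n$ vertices, and for the independence complex of a bipartite graph on $n$ vertices. His candidates for the extremal examples give $3^{n/4}\approx 1.316^n$ and $8^{n/14}\approx 1.160^n$ respectively. In this paper, we show that neither is optimal. The square of the $4$-dimensional hypercube graph leads to examples with total Betti numbers at least $131^{n/16}\approx 1.356^n$ and $131^{n/32}\approx 1.1646^n$.

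We also improve the upper bounds. The independence complex of a triangle-free graph on $n$ vertices has total Betti number at most $(3/2)^{n/2}$, and the neighbourhood complex of any graph on $n$ vertices has total Betti number at most $(3/2)^n$.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, the \emph{independence complex} $\Ind(G)$ is the simplicial complex whose simplices are the independent sets of $G$. The \emph{neighbourhood complex} $\N(G)$ is the simplicial complex whose simplices are the sets of vertices having a common neighbour. Lov\'asz \cite{Lovasz} introduced the latter in his proof of Kneser's conjecture. Both complexes are now standard objects of topological combinatorics.

Fix a field $\Bbbk$. The \emph{total Betti number} of a finite simplicial complex $\K$ is
\[
b(\K)=\sum_{i\geq -1}\dim_{\Bbbk}\tilde H_i(\K;\Bbbk).
\]
It is an upper bound for the absolute value of the reduced Euler characteristic of $\K$. Bj\"orner and Kalai \cite{BK} showed that its maximum over all complexes on $n$ vertices is $\binom{n-1}{\lfloor (n-1)/2\rfloor}$. For complexes defined by graphs the maximum is exponentially smaller. For instance, $b(\Ind(G))\leq 4^{n/5}$ for every graph $G$ on $n$ vertices, and disjoint unions of copies of $K_5$ attain this bound \cite{Adamaszek,Kozlov}.

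Adamaszek \cite{Adamaszek} took up the same extremal problem for triangle-free graphs, for bipartite graphs and for neighbourhood complexes. The bipartite case has a particular interest. It is equivalent to bounding the homology of an arbitrary complex in terms of the number of its vertices plus the number of its facets (see Lemma~\ref{lem:suspension}). He proved the following.

\begin{proposition}[\cite{Adamaszek}]\label{prop:old}
Let $\Gamma\approx 1.250$ be the positive root of $x^6=x^2+x+1$, and let $G$ be a graph on $n$ vertices. Then $b(\N(G))\leq \Gamma^{2n}\approx 1.562^n$. If $G$ is triangle-free, then $b(\Ind(G))\leq\Gamma^n$.
\end{proposition}

His candidates for the extremal examples are built from two small configurations. The neighbourhood complex of two disjoint edges consists of four points, and joins of copies of this graph give $b(\N(G))=3^{n/4}$. The lines of the Fano plane are the facets of a complex with $7$ vertices, $7$ facets and total Betti number $8$. Disjoint copies of the corresponding bipartite graph give $b(\Ind(G))=8^{n/14}$. The optimality of these constructions was left open.

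\begin{question}\label{q:main}
Let $G$ be a graph on $n$ vertices.
\begin{itemize}
\item[(i)] Is it true that $b(\N(G))\leq 3^{n/4}$?
\item[(ii)] If $G$ is bipartite, is it true that $b(\Ind(G))\leq 8^{n/14}$?
\end{itemize}
\end{question}

We show that both answers are negative, by an exponential factor and over every field.

\begin{theorem}\label{thm:lower}
Let $n\geq 1$.
\begin{itemize}
\item[(i)] There is a graph $G$ on $n$ vertices with $b(\N(G))\geq 131^{\lfloor n/16\rfloor}$.
\item[(ii)] There is a bipartite graph $G$ on at most $n$ vertices with $b(\Ind(G))\geq 131^{\lfloor n/32\rfloor}$.
\end{itemize}
\end{theorem}

Indeed, $131>81=3^{16/4}$ and $131>2^7>8^{32/14}$. Note that $3^{1/4}<4^{1/5}<131^{1/16}$. Thus a neighbourhood complex can have exponentially more homology than every independence complex on the same number of vertices, which the earlier examples did not show.

In the other direction, we prove that the bounds of Proposition~\ref{prop:old} are also exponentially far from the truth.

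\begin{theorem}\label{thm:upper}
If $G$ is a triangle-free graph on $n$ vertices, then $b(\Ind(G))\leq (3/2)^{n/2}$.
\end{theorem}

\begin{corollary}\label{cor:upper}
If $\K$ is a simplicial complex with $n$ vertices and $m$ facets, then $b(\K)\leq (3/2)^{(n+m)/2}$. For every graph $G$ on $n$ vertices, $b(\N(G))\leq (3/2)^n$.
\end{corollary}

These results settle Question~\ref{q:main}, but they do not determine the exact growth rates. The table compares the bounds on the base of the exponential, with lower bounds rounded down and upper bounds rounded up.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
 & from \cite{Adamaszek} & this paper\\ \hline
$\N(G)$, $G$ arbitrary & $[1.316,\ 1.563]$ & $[1.356,\ 1.500]$\\
$\Ind(G)$, $G$ bipartite or triangle-free & $[1.160,\ 1.250]$ & $[1.164,\ 1.225]$
\end{tabular}
\end{center}

\vspace*{0.3cm}

\noindent{\bf Flow of the paper:} Section~\ref{sec:prelim} fixes notation and recalls the standard tools. In Section~\ref{sec:lower}, we work out how the facets of the neighbourhood complex of the squared $4$-cube overlap, and deduce Theorem~\ref{thm:lower}. Section~\ref{sec:upper} contains the proofs of Theorem~\ref{thm:upper} and Corollary~\ref{cor:upper}. Some remaining questions are collected in Section~\ref{sec:future}.

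\section{Preliminaries and Notations}\label{sec:prelim}

All graphs are finite and simple. For a vertex $v$ of a graph $G$, we write $N(v)$ for its set of neighbours, $N[v]=N(v)\cup\{v\}$ and $d(v)=|N(v)|$. The minimum degree of $G$ is $\delta(G)$. For $U\subseteq V(G)$, the subgraph induced on $V(G)\setminus U$ is denoted by $G-U$. The disjoint union of $G$ and $H$ is $G\sqcup H$. Their \emph{join} $G\vee H$ is obtained from $G\sqcup H$ by adding all edges between $G$ and $H$. We put $[n]=\{1,\ldots,n\}$.

Every simplicial complex contains the empty simplex, and homology is reduced. In particular $b(\{\emptyset\})=1$, so the independence complex of the graph with no vertices has total Betti number $1$. By the Euler--Poincar\'e formula,
\begin{equation}\label{eq:euler}
b(\K)\geq\Big|\sum_{\sigma\in\K}(-1)^{|\sigma|}\Big|.
\end{equation}

The next lemma is well known.

\begin{lemma}\label{lem:basic}
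Let $G$ and $H$ be graphs and let $u\in V(G)$.
\begin{itemize}
\item[(i)] $b(\Ind(G\sqcup H))=b(\Ind(G))\,b(\Ind(H))$.
\item[(ii)] If $G$ has an isolated vertex, then $b(\Ind(G))=0$.
\item[(iii)] $b(\Ind(G))\leq b(\Ind(G-\{u\}))+b(\Ind(G-N[u]))$.
\end{itemize}
\end{lemma}

\begin{proof}
The complex $\Ind(G\sqcup H)$ is the simplicial join of $\Ind(G)$ and $\Ind(H)$, so (i) is the K\"unneth formula. In (ii), $\Ind(G)$ is a cone. For (iii), $\Ind(G)$ is obtained from $\Ind(G-\{u\})$ by attaching a cone over $\Ind(G-N[u])$. The inequality follows from the Mayer--Vietoris sequence.
\end{proof}

\begin{defn}
Let $V$ be a nonempty finite set and let $\mathcal F=(F_j)_{j\in J}$ be a nonempty finite family of subsets of $V$. We denote by $\K(\mathcal F)$ the complex of all sets contained in some $F_j$. We denote by $B(\mathcal F)$ the bipartite graph on $V\sqcup J$ in which $v\in V$ is adjacent to $j\in J$ if and only if $v\notin F_j$.
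\end{defn}

The following correspondence appears in \cite{NR} and \cite{Barmak}, and it is the one used in \cite{Adamaszek}. We include its short proof.

\begin{lemma}\label{lem:suspension}
$b(\Ind(B(\mathcal F)))=b(\K(\mathcal F))$.
\end{lemma}

\begin{proof}
For $j\in J$, let $Y_j$ consist of the independent sets $I$ of $B(\mathcal F)$ with $I\cap V\subseteq F_j$, and let $Y=\bigcup_jY_j$. The intersection of any nonempty collection of the $Y_j$ is a cone, with any of the indices involved as an apex. Hence $Y$ is contractible by the nerve theorem \cite[Theorem 10.6]{Bjorner}.

Let $\Delta$ be the full simplex on $V$. Then $\Ind(B(\mathcal F))=\Delta\cup Y$ and $\Delta\cap Y=\K(\mathcal F)$. The Mayer--Vietoris sequence gives $\tilde H_{i+1}(\Ind(B(\mathcal F)))\cong\tilde H_i(\K(\mathcal F))$ for all $i$.
\end{proof}

For a graph $G$ with $n\geq1$ vertices, let $B(G)$ be the bipartite graph of the family $(N(x))_{x\in V(G)}$. It has $2n$ vertices, and Lemma~\ref{lem:suspension} gives
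\begin{equation}\label{eq:nbd}
b(\N(G))=b(\Ind(B(G))).
\end{equation}
It is immediate from the definitions that $B(G\vee H)=B(G)\sqcup B(H)$. Therefore
\begin{equation}\label{eq:join}
b(\N(G\vee H))=b(\N(G))\,b(\N(H)).
\end{equation}

\section{The neighbourhood complex of the squared $4$-cube}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:lower}. Let $Q$ be the graph on $\F_2^4$ in which two vectors are adjacent if their Hamming distance is $1$ or $2$. It is $10$-regular, and every translation of $\F_2^4$ is an automorphism of $Q$. The complex $\N(Q)$ has the $16$ facets $N(x)$, $x\in\F_2^4$. We first describe how they meet inside one facet, and then count the simplices.

\subsection{Intersections of facets}

A \emph{split} is an unordered partition of $[6]$ into two sets of size $3$. There are $10$ splits. A split \emph{separates} a pair $ab\subseteq[6]$ if $a$ and $b$ lie in different parts. For a set $S$ of splits, let $j(S)$ be the number of pairs that are separated by every member of $S$.

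\begin{lemma}\label{lem:splits}
The set $N(0)$ can be identified with the set of splits so that each $S\subseteq N(0)$ is contained in $N(x)$ for exactly $1+j(S)$ vertices $x$ of $Q$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_6$ be the standard basis of $\F_2^6$, and let $W$ be the quotient of $\F_2^6$ by the all-ones vector. We regard the elements of $W$ as subsets of $[6]$ taken up to complementation. The $16$ classes of even size are $\emptyset$ and the $15$ pairs. The $16$ classes of odd size are the $6$ singletons and the $10$ splits.

Define a linear map $\varphi:\F_2^4\to W$ by
\[
\varphi(x)=(x_1,\ x_2,\ x_3,\ x_4,\ x_1+x_2+x_3+x_4,\ 0),
\]
and put $p(y)=\varphi(y)+e_6$. Then $\varphi$ is a bijection onto the even classes and $p$ is a bijection onto the odd classes.

We have $y\notin N(x)$ if and only if $x+y$ has weight $0$, $3$ or $4$. In the first case $\varphi(x+y)+e_6=e_6$. The five vectors of weight $3$ or $4$ are mapped by $\varphi$ to the five vectors with four ones among the first five coordinates. After adding $e_6$, these represent $e_1,\ldots,e_5$ in $W$. Hence
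\[
y\notin N(x)\quad\Longleftrightarrow\quad p(y)\in\varphi(x)+\{e_1,\ldots,e_6\}.
\]

Taking $x=0$, we see that $p$ identifies $N(0)$ with the set of splits. Now let $x\neq0$, so that $\varphi(x)$ is a pair $ab$. The splits in $\varphi(x)+\{e_1,\ldots,e_6\}$ are those with a part of the form $\{a,b,c\}$, that is, those which do not separate $ab$. Thus $S\subseteq N(x)$ if and only if every split in $S$ separates $ab$. Counting also $x=0$ gives $1+j(S)$ vertices.
\end{proof}

\begin{lemma}\label{lem:table}
The number of sets $S$ of splits with given $|S|$ and $j(S)$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|cc|ccc|cc|cc|c}
$|S|$ & $0$ & $1$ & $2$ & \multicolumn{2}{c|}{$3$} & \multicolumn{3}{c|}{$4$} & \multicolumn{2}{c|}{$5$} & \multicolumn{2}{c|}{$6$} & $s\geq 7$\\ \hline
$j(S)$ & $15$ & $9$ & $5$ & $3$ & $2$ & $3$ & $1$ & $0$ & $1$ & $0$ & $1$ & $0$ & $0$\\
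number & $1$ & $10$ & $45$ & $60$ & $60$ & $15$ & $180$ & $15$ & $90$ & $162$ & $15$ & $195$ & $\binom{10}{s}$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The empty set has $j=15$, and one split separates $9$ pairs. Any two distinct splits have the form $abc\,|\,def$ and $abd\,|\,cef$. The pairs separated by both are $ae$, $af$, $be$, $bf$ and $cd$, so $j=5$.

We next find all $S$ with $|S|\geq3$ and $j(S)\geq2$. Choose two pairs that are separated by all members of $S$.

{\bf Case 1.} The two pairs meet, say they are $ab$ and $ac$.

Exactly three splits separate both of them, namely
\[
bcd\,|\,aef,\qquad bce\,|\,adf,\qquad bcf\,|\,ade.
\]
So $S$ consists of these three. Every pair other than $ab$ and $ac$ lies in a part of one of them, and therefore $j(S)=2$. There are $6\binom52=60$ choices for $\{ab,ac\}$, and they give distinct sets $S$.

{\bf Case 2.} The two pairs are disjoint, say they are $ab$ and $cd$.

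A split separating both also separates the remaining pair $ef$. Exactly four splits separate all pairs of the perfect matching $M=\{ab,cd,ef\}$. A pair outside $M$ is separated by exactly two of these four. Hence $S$ consists of three or four of them, and $M$ is precisely the set of pairs separated by all members of $S$. There are $15$ perfect matchings of $[6]$. We obtain $60$ sets of size $3$ and $15$ sets of size $4$, all with $j(S)=3$.

The two cases account for all $\binom{10}{3}=120$ sets of size $3$. Each pair is separated by $\binom42=6$ splits, so
\[
\sum_{|S|=s}j(S)=15\binom6s .
\]
For $s=4$, it follows that $225-3\cdot15=180$ sets have $j(S)=1$. For $s\geq5$, we have shown that $j(S)\leq1$, so exactly $15\binom6s$ sets have $j(S)=1$. All remaining sets have $j(S)=0$.
\end{proof}

\subsection{The Euler characteristic}

\begin{proposition}\label{prop:131}
We have $\sum_{\sigma\in\N(Q)}(-1)^{|\sigma|}=-131$. In particular, $b(\N(Q))\geq131$.
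\end{proposition}

\begin{proof}
Let $f_s$ be the number of simplices of $\N(Q)$ with $s$ elements. Distribute a unit weight from each such simplex equally among the vertices $x$ for which $N(x)$ contains it. By translation invariance, all $16$ vertices receive the same weight. Lemma~\ref{lem:splits} therefore gives
\[
f_s=16\sum_{S\subseteq N(0),\ |S|=s}\frac{1}{1+j(S)}.
\]
Substituting the values from Lemma~\ref{lem:table}, we get
\begin{align*}
f_3&=16\left(\tfrac{60}{4}+\tfrac{60}{3}\right)=560,&
f_4&=16\left(\tfrac{15}{4}+\tfrac{180}{2}+15\right)=1740,\\
f_5&=16\left(\tfrac{90}{2}+162\right)=3312,&
f_6&=16\left(\tfrac{15}{2}+195\right)=3240.
\end{align*}
Also $f_0=1$, $f_1=16$, $f_2=120$, and $f_s=16\binom{10}{s}$ for $s\geq7$. Thus
\begin{align*}
\sum_{s=0}^{10}(-1)^sf_s&=1-16+120-560+1740-3312+3240-1920+720-160+16\\
&=-131.
\end{align*}
The second assertion follows from \eqref{eq:euler}.
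\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Write $n=16k+r$ with $0\leq r<16$. Let $G$ be the join of $k$ copies of $Q$ and, if $r>0$, one copy of $K_r$. The graph $B(K_r)$ consists of $r$ disjoint edges, so $b(\N(K_r))=1$. By \eqref{eq:join} and Proposition~\ref{prop:131}, $b(\N(G))\geq131^k$.

(ii) The bipartite graph $B(Q)$ has $32$ vertices, and $b(\Ind(B(Q)))\geq131$ by \eqref{eq:nbd}. Take $\lfloor n/32\rfloor$ disjoint copies of it and apply Lemma~\ref{lem:basic}(i).
\end{proof}

\begin{rmk}
The proof of Lemma~\ref{lem:splits} shows that $B(Q)$ is the Cayley graph of $W$ with generators $e_1,\ldots,e_6$, that is, the folded $6$-cube. The complement of $Q$ is the $5$-regular Clebsch graph. The non-faces of $\N(Q)$ are exactly the dominating sets of that graph. So Proposition~\ref{prop:131} says that the Clebsch graph has $131$ more dominating sets of even size than of odd size.
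\end{rmk}

\section{Triangle-free graphs}\label{sec:upper}

In this section, we prove Theorem~\ref{thm:upper} and Corollary~\ref{cor:upper}. We sort the independent sets by the first neighbour of a fixed vertex that they contain. This recursion is the one behind Proposition~\ref{prop:old}. The gain comes from remembering that the smaller graphs it produces contain vertices of small degree. Such bookkeeping is familiar from the analysis of branching algorithms for independent sets, see for example \cite{Robson}.

Put $\rho=\sqrt{2/3}$. For a graph $G$ on $n$ vertices, define
\[
w(G)=\rho^{\,n}\,b(\Ind(G)).
\]
By Lemma~\ref{lem:basic}(i), $w$ is multiplicative under disjoint unions. Our aim is to show that $w(G)\leq1$ when $G$ is triangle-free.

\begin{lemma}\label{lem:branch}
Let $G$ be triangle-free and let $v$ be a vertex with neighbours $u_1,\ldots,u_k$, where $k\geq1$. For $i\in[k]$, put
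\[
G_i=G-\big(N[u_i]\cup\{u_1,\ldots,u_{i-1}\}\big).
\]
Then
\begin{equation}\label{eq:branch}
w(G)\leq\sum_{i=1}^k\rho^{\,d(u_i)+i}\,w(G_i).
\end{equation}
Moreover, if $i<k$, then $u_k$ is a vertex of $G_i$, and its degree in $G_i$ is at most $d(u_k)-1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:basic}(iii) to $u_1,\ldots,u_k$ in turn. The vertex $v$ is isolated in $G-\{u_1,\ldots,u_k\}$, so Lemma~\ref{lem:basic}(ii) gives $b(\Ind(G))\leq\sum_ib(\Ind(G_i))$.

Since $G$ is triangle-free, $u_1,\ldots,u_k$ are pairwise non-adjacent. Hence exactly $d(u_i)+i$ vertices are deleted in forming $G_i$, which proves \eqref{eq:branch}. For the same reason, $u_k$ is not deleted when $i<k$. Its neighbour $v$ is deleted, because $v\in N[u_i]$.
\end{proof}

Define a non-decreasing sequence by
\[
c_0=0,\qquad c_1=\tfrac23,\qquad c_2=\tfrac34,\qquad c_3=\tfrac{17}{20},\qquad c_4=\tfrac{19}{20},\qquad c_k=1\ \text{ for }k\geq5.
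\]

\begin{lemma}\label{lem:main}
If $G$ is a triangle-free graph with at least one vertex, then $w(G)\leq c_{\delta(G)}$.
\end{lemma}

\begin{proof}
We use induction on the number $n$ of vertices, and write $\delta=\delta(G)$. The graph with no vertices has $w=1$. So the induction hypothesis tells us that every proper induced subgraph $H$ of $G$ has $w(H)\leq1$, and that $w(H)\leq c_k$ whenever $H$ has a vertex of degree at most $k$.

If $\delta=0$, then $w(G)=0$. If $G$ is disconnected, then a component containing a vertex of degree $\delta$ has $w\leq c_\delta$, and all other components have $w\leq1$. We may therefore assume that $G$ is connected and $\delta\geq1$.

Put
\[
R_\delta=\sum_{i=1}^{\delta}\rho^{\,\delta+i}=\frac{\rho}{1-\rho}\,\rho^{\delta}(1-\rho^{\delta}).
\]
Applying \eqref{eq:branch} at a vertex of degree $\delta$ gives $w(G)\leq R_\delta$. Now $R_1=\rho^2=c_1$ and $R_6<0.928$. Further, $R_\delta$ is decreasing for $\delta\geq6$, since $\rho^\delta<1/2$ in that range. It remains to treat $2\leq\delta\leq5$.

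{\bf Case 1.} $G$ is regular.

Apply Lemma~\ref{lem:branch} at any vertex $v$. Suppose first that some $G_i$ has no vertices. Then $i=\delta$ and $n=2\delta$. The sets $N(v)$ and $N(u_\delta)$ are disjoint independent sets of size $\delta$, so $G=K_{\delta,\delta}$. Its independence complex is the disjoint union of two simplices, and $w(G)=\rho^{2\delta}\leq4/9<c_\delta$.

Otherwise each $G_i$ is a nonempty proper induced subgraph of a connected $\delta$-regular graph. It therefore has a vertex of degree at most $\delta-1$, and
\begin{equation}\label{eq:R}
w(G)\leq c_{\delta-1}R_\delta .
\end{equation}

{\bf Case 2.} $G$ is not regular.

Since $G$ is connected, some vertex $v$ of degree $\delta$ has a neighbour of larger degree. Order the neighbours of $v$ so that $d(u_1)\geq\cdots\geq d(u_\delta)$. In particular, $d(u_1)\geq\delta+1$. There are three possibilities.
\begin{itemize}
\item[(2.1)] Suppose $d(u_\delta)=\delta$. By Lemma~\ref{lem:branch}, each $G_i$ with $i<\delta$ has a vertex of degree at most $\delta-1$. Hence
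\begin{equation}\label{eq:A}
w(G)\leq c_{\delta-1}\Big(\rho^{\,\delta+2}+\sum_{i=2}^{\delta-1}\rho^{\,\delta+i}\Big)+\rho^{2\delta}.
\end{equation}
\item[(2.2)] Suppose $d(u_\delta)=\delta+1$. Every $u_i$ has degree at least $\delta+1$, and each $G_i$ with $i<\delta$ has a vertex of degree at most $\delta$. Hence
\begin{equation}\label{eq:B}
w(G)\leq c_{\delta}\sum_{i=1}^{\delta-1}\rho^{\,\delta+1+i}+\rho^{2\delta+1}.
\end{equation}
\item[(2.3)] Suppose $d(u_\delta)\geq\delta+2$. Every $u_i$ has degree at least $\delta+2$, and so
\begin{equation}\label{eq:C}
w(G)\leq\rho^2R_\delta .
\end{equation}
\end{itemize}

The following table lists the right-hand sides of \eqref{eq:R}--\eqref{eq:C}, rounded up.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccc|c}
$\delta$ & \eqref{eq:R} & \eqref{eq:A} & \eqref{eq:B} & \eqref{eq:C} & $c_\delta$\\ \hline
$2$ & $0.660$ & $0.741$ & $0.697$ & $0.660$ & $0.75$\\
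$3$ & $0.828$ & $0.841$ & $0.803$ & $0.736$ & $0.85$\\
$4$ & $0.934$ & $0.907$ & $0.861$ & $0.733$ & $0.95$\\
$5$ & $0.978$ & $0.933$ & $0.840$ & $0.686$ & $1$
\end{tabular}
\end{center}
In each row, all four bounds are smaller than $c_\delta$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:main}, $w(G)\leq1$. This says that $b(\Ind(G))\leq\rho^{-n}=(3/2)^{n/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:upper}]
We may assume that $n\geq1$. Let $\mathcal F$ be the family of facets of $\K$. The graph $B(\mathcal F)$ is bipartite and has $n+m$ vertices, so the first assertion follows from Lemma~\ref{lem:suspension} and Theorem~\ref{thm:upper}. The second follows in the same way from \eqref{eq:nbd}.
\end{proof}

\section{Future Directions}\label{sec:future}

Consider the largest value of $b(\Ind(G))$ over bipartite graphs with at most $n$ vertices, the same maximum over triangle-free graphs, and the largest value of $b(\N(G))$ over graphs with $n$ vertices. By Lemma~\ref{lem:basic}(i) and \eqref{eq:join}, these three sequences are supermultiplicative. Their $n$-th roots therefore converge, say to $\beta$, $\tau$ and $\nu$ respectively. Our results, together with \eqref{eq:nbd}, give
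\[
131^{1/32}\leq\sqrt{\nu}\leq\beta\leq\tau\leq\sqrt{3/2}.
\]
By supermultiplicativity, any single graph with a better ratio than ours would raise the corresponding lower bound. We do not know of one.

\begin{question}
What are the values of $\beta$ and $\nu$? In particular, is the folded $6$-cube extremal among bipartite graphs?
\end{question}

The bipartite graphs of the form $B(G)$ are special, since they have an automorphism that exchanges the two sides along a perfect matching. Our best bipartite example is nevertheless of this form. On the other hand, the proof of Theorem~\ref{thm:upper} uses only the absence of triangles. This raises the following.

\begin{question}
Is $\nu=\beta^2$? Is $\beta=\tau$?
\end{question}

\end{document}
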